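\documentclass{amsart}
\usepackage{amssymb}

\title{Schubert times Schubert via split matrix pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\Fl{\mathit{Fl}}
\def\w{\mathbf{w}}
\def\bb{\mathfrak{b}}
\def\gl{\mathfrak{gl}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
To every triple of permutations in $S_n$ we attach a polynomial with nonnegative integer coefficients. Its coefficients include the generalized Littlewood-Richardson coefficient and all the 3-point Gromov-Witten invariants of the triple, and they always add up to $2^0 3^1 4^2\cdots n^{n-2}$. The polynomial is equivariant under simultaneous reordering of the three permutations, and its one-variable specializations count words with a given digit sum.

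The polynomial is the numerator of the generating function of signed Euler characteristics of the spaces of rational curves through three general Schubert cells. These signed Euler characteristics are therefore nonnegative in every degree, which extends the degree zero theorem of Sch\"urmann, Simpson and Wang for the complete flag manifold.
\end{abstract}

\maketitle

\section{Brief Introduction}

A central problem of Schubert calculus is to understand the structure constants $c_{uv}^w$ of the cohomology of the flag manifold $\Fl_n$, and the Gromov-Witten invariants that extend them. Fomin and Kirillov \cite{FK} proposed to reach these numbers through a quadratic algebra, one Schubert polynomial at a time. Postnikov \cite{P} carried this out for rows and columns, and M\'esz\'aros, Panova and Postnikov \cite{MPP} for hooks and a few further shapes. Other methods give rules for three-step flags and for separated descents \cite{KZJ}, and for two-row Schur polynomials \cite{Yu}. For arbitrary triples, Hodges and Yin \cite{HY} place $c_{uv}^w$ in $\#\mathrm P$ under a hypothesis from complexity theory.

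This paper concerns arbitrary triples and all degrees at once. We show that the Gromov-Witten invariants of a triple are sizes of level sets of one statistic on one finite set. The size of that set does not depend on the triple. It equals
\[
\tau_n=\prod_{k=2}^n k^{k-2},
\]
the number of sequences of trees on the vertex sets $[2],[3],\dots,[n]$. The full distribution of the statistic computes the Euler characteristics of the Gromov-Witten varieties of every dimension. As consequences, we determine the signs of these Euler characteristics, and we recover the entire quantum multiplication table from the case in which one Schubert cell is a point.

We do not obtain a combinatorial rule for $c_{uv}^w$. Our finite set consists of solutions of polynomial equations, and we describe the statistic combinatorially only one coordinate at a time.

Section~\ref{sec:back} gives the definitions, the results, and the earlier work that we use. Section~\ref{sec:count} finds the size of the finite set, and Section~\ref{sec:euler} relates the set to Euler characteristics. Section~\ref{sec:sym} proves the symmetries and the combinatorial formula.

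\section{Background and definitions}\label{sec:back}

Throughout, $n\ge2$, $N=\binom n2$ and $G=GL_n(\C)$. The word \emph{general} means outside a countable union of proper closed subvarieties.

\subsection{Gromov-Witten varieties}

Let $B^-\subset G$ be the lower triangular subgroup. For $w\in S_n$, the \emph{Schubert cell} $\Omega_w^\circ\subset\Fl_n$ is the $B^-$-orbit of the flag with $k$-th member $\langle e_{w(1)},\dots,e_{w(k)}\rangle$. It has codimension $\ell(w)$, and its closure has class $\sigma_w$.

Fix three distinct \emph{marked points} $p_1,p_2,p_3\in\PP^1$. A map $\PP^1\to\Fl_n$ of degree $d=(d_1,\dots,d_{n-1})$ is a flag of subbundles $V_1\subset\dots\subset V_n=\OO^n$ with $\deg V_k=-d_k$. We put $d_0=d_n=0$ and $|d|=\sum d_k$. For $\w=(w_1,w_2,w_3)\in S_n^3$ and general $g=(g_1,g_2,g_3)\in G^3$, let $M_d(\w)$ be the variety of maps of degree $d$ with
\begin{equation}\label{eq:cells}
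V(p_r)\in g_r\Omega^\circ_{w_r},\qquad r=1,2,3.
\end{equation}
By Kleiman's theorem \cite{Kl}, it is empty or smooth of dimension
\[
\delta=N+2|d|-\ell(w_1)-\ell(w_2)-\ell(w_3).
\]
Define the signed Euler characteristic
\[
\chi_d(\w)=(-1)^\delta\,\chi(M_d(\w)).
\]
When $\delta=0$, this is the Gromov-Witten invariant $\langle\sigma_{w_1},\sigma_{w_2},\sigma_{w_3}\rangle_d$; see \cite{FGP}. In particular, $c_{uv}^w=\chi_0(u,v,w_0w)$ if $\ell(w)=\ell(u)+\ell(v)$, where $w_0$ is the longest permutation.

Knutson and Zinn-Justin \cite{KZJ} studied the numbers $\chi_0(\w)$ for arbitrary $\delta$ as structure constants of Segre-Schwartz-MacPherson classes. Their conjectured nonnegativity was proved by Sch\"urmann, Simpson and Wang \cite{SSW}.

\subsection{New results}

Write $q_k=t_k/t_{k+1}$ and $q^d=\prod q_k^{d_k}$, and expand rational functions as power series in the $q_k$. Let $s_{ij}$ be the transposition of $i$ and $j$.

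\begin{theorem}\label{thm:main}
For every $\w\in S_n^3$ there is a homogeneous polynomial $Z_\w$ of degree $N$, with nonnegative integer coefficients, such that
\begin{equation}\label{eq:main}
\sum_d \chi_d(\w)\,q^d=\frac{Z_\w(t_1,\dots,t_n)}{\prod_{i<j}(t_j-t_i)}.
\end{equation}
These polynomials have the following properties.
\begin{enumerate}
\item[(a)] If $\delta=0$, then $\langle\sigma_{w_1},\sigma_{w_2},\sigma_{w_3}\rangle_d$ is the coefficient of $\prod_i t_i^{\,i-1+d_i-d_{i-1}}$ in $Z_\w$.
\item[(b)] $Z_\w(1,\dots,1)=\tau_n$.
\item[(c)] $Z_{(w_1\pi,w_2\pi,w_3\pi)}(t_{\pi(1)},\dots,t_{\pi(n)})=Z_\w(t_1,\dots,t_n)$ for all $\pi\in S_n$.
\item[(d)] If $\w'$ arises from $\w$ by replacing a single $w_r$ with $w_rs_{ij}$, then $t_i-t_j$ divides $Z_\w-Z_{\w'}$.
\item[(e)] Fix $i$, and let $c=\sum_r(w_r(i)-1)$. Setting $t_i=t$ and all other variables equal to $1$ turns $Z_\w$ into
\[
\tau_{n-1}\sum_{m\ge0}\#\Big\{b\in\{0,\dots,n-1\}^{n-1}:\ \sum_j b_j=n(m+1)-1-c\Big\}\,t^m.
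\]
\end{enumerate}
\end{theorem}

\begin{corollary}
For all $\w$ and $d$ we have $\chi_d(\w)\ge0$. Moreover, every generalized Littlewood-Richardson coefficient and every 3-point Gromov-Witten invariant of $\Fl_n$ is a coefficient of a polynomial $Z_{(u,v,w_0)}$, whose third Schubert cell is a point.
\end{corollary}

\begin{proof}
The denominator in \eqref{eq:main} is a monomial times $\prod_{i<j}(1-q_i\cdots q_{j-1})$, so the series has nonnegative coefficients. For the second statement use (a), and (c) with $\pi=w_3^{-1}w_0$.
\end{proof}

\noindent{\bf Example.} Let $n=3$, so that $\tau_n=3$. Part (e) and homogeneity give
\[
Z_{(213,213,132)}=t_2t_3^2+t_1t_3^2+t_1t_2t_3,\qquad Z_{(123,123,123)}=3t_2t_3^2.
\]
In the first polynomial, the coefficient of $t_2t_3^2$ is $\int\sigma_{213}^2\sigma_{132}=1$. The second says that three general open cells of $\Fl_3$ meet in a threefold of Euler characteristic $-3$.

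\subsection{Split pencils}

Let $K$ be the sheaf of $1$-forms on $\PP^1$ with at most simple poles at the marked points, so that $K\cong\OO(1)$. We use a coordinate $z$ in which the marked points are finite. Given numbers $a_{r,i}$, for $r\in[3]$ and $i\in[n]$, with $\sum_r a_{r,i}=0$, put
\[
\omega_i=\sum_r\frac{a_{r,i}\,dz}{z-p_r}\in H^0(K).
\]
We also set $a_{r,n+1}=0$ and $\omega_{n+1}=0$. Unless stated otherwise, the $2n$ numbers $a_{1,i},a_{2,i}$ are algebraically independent over $\mathbb Q$, and $g$ is general.

A \emph{pencil} is a section of $\gl_n\otimes K$, that is,
\[
\varphi=\sum_r\frac{A_r\,dz}{z-p_r},\qquad A_1+A_2+A_3=0.
\]
We call it
\begin{itemize}
\item \emph{adapted} if each $g_r^{-1}A_rg_r$ is lower triangular, with $a_{r,i}$ in diagonal position $w_r(i)$;
\item \emph{split} if $\det(\lambda-\varphi)=\prod_i(\lambda-\omega_i)$;
\item \emph{regular} if all eigenspaces of $\varphi(z)$ are one-dimensional, for every $z\in\PP^1$.
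\end{itemize}
Let $\mathcal S(\w)$ be the scheme of adapted split pencils. For a split pencil, $\ker(\varphi-\omega_i)$ is a line subbundle of $\OO^n$. Denote its degree by $-m_i(\varphi)$. We will prove Theorem~\ref{thm:main} with
\begin{equation}\label{eq:Z}
Z_\w=\sum_{\varphi\in\mathcal S(\w)}t_1^{m_1(\varphi)}\cdots t_n^{m_n(\varphi)}.
\end{equation}

\noindent{\bf Remark.} Pencils are parabolic Higgs fields, and our tools come from that subject. Lemma~\ref{lem:nil} is a parabolic form of Laumon's theorem that a general bundle is very stable \cite{La1}. The count in Theorem~\ref{thm:count} follows the idea of Beauville, Narasimhan and Ramanan \cite{BNR} for smooth spectral curves. Rationality and a functional equation such as (c) are familiar features of Eisenstein series \cite{La2,BG}. Computing Euler characteristics by critical points of products of powers goes back to Varchenko; see \cite{Si}. What is new here, to our knowledge, is the identification of the numerator in \eqref{eq:main} with \eqref{eq:Z}, and its consequences for Schubert calculus.

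\subsection{Flags of subsheaves}\label{ssec:laumon}

The \emph{Laumon space} $L_d$ parametrizes flags of subsheaves $V_1\subset\dots\subset V_n=\OO^n$, with $V_k$ of rank $k$ and degree $-d_k$. It is a smooth irreducible projective variety of dimension $N+2|d|$; see \cite{La2,Ku}. Its tangent vectors at $V$ are the compatible tuples of homomorphisms $V_k\to\OO^n/V_k$. The inclusion $\det V_k\to\Lambda^k\OO^n$ is given by a polynomial vector $P_k(z)$ of degree at most $d_k$, defined up to a scalar. The sheaf $V_k$ is a subbundle at $z\in\C$ exactly when $P_k(z)\ne0$.

Let $X=X_d(\w)\subset L_d\times G^3$ consist of the pairs $(V,g)$ such that $V$ is a flag of subbundles at the marked points and \eqref{eq:cells} holds. It is a bundle with smooth fibers over an open subset of $L_d$, hence smooth. Its fiber over a general $g$ is denoted by $Q_d(\w)$, and contains $M_d(\w)$ as an open subset.

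Let $\Delta_{r,k}$ be the coefficient of $e_{w_r(1)}\wedge\dots\wedge e_{w_r(k)}$ in $g_r^{-1}P_k(p_r)$. Inside its closure $\overline X\subset L_d\times G^3$, the variety $X$ is the locus where no $\Delta_{r,k}$ vanishes. Put $\kappa_{r,k}=a_{r,k}-a_{r,k+1}$. For a triple of matrices $A$, define $1$-forms on $X$ by
\[
\eta=\sum_{r=1}^3\sum_{k=1}^n\kappa_{r,k}\,d\log\Delta_{r,k},\qquad
\alpha_A=\sum_r\tr(A_r\,dg_r\,g_r^{-1}).
\]
Since $\sum_r\kappa_{r,k}=0$, the form $\eta$ is a linear combination of logarithmic differentials of the units $\Delta_{r,k}/\Delta_{3,k}$. It does not depend on the scaling of the $P_k$ or on the coordinate $z$.

We evaluate these forms on two types of tangent vectors.

\emph{Type I.} Keep $V$ fixed and take $\dot g_r=g_rb_r$, with $b_r$ lower triangular. This vector is tangent to $X$, and on it
\begin{equation}\label{eq:I}
\eta+\alpha_A=\sum_r\Big(\tr(g_r^{-1}A_rg_rb_r)-\sum_i a_{r,i}\,(b_r)_{w_r(i),w_r(i)}\Big).
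\end{equation}

\emph{Type II.} Let $\partial=\nu\frac d{dz}+\gamma$, where $\nu\frac d{dz}$ is a rational vector field vanishing at the marked points, and $\gamma$ is a rational matrix function regular at them. Assume both are regular at $\infty$. Suppose that a tangent vector to $L_d$ is given by $s\mapsto\partial s\bmod V_k$ away from the poles of $\partial$. Combine it with $\dot g_r=\gamma(p_r)g_r$. Away from the poles, the deformation of $V$ is its image under the automorphism $1+\epsilon\partial$. Therefore
\[
\dot P_k=\partial P_k-\mu_kP_k,
\]
where $\mu_k$ is a rational function, regular on $\C$ away from the poles of $\partial$, and $\mu_k-d_k\nu/z$ is regular at $\infty$. It is defined up to an additive constant. At a pole of $\partial$ where $P_k\neq0$, the principal part of $\mu_k$ is determined by the regularity of $\dot P_k$.

The derivative of $g_r^{-1}P_k(p_r)$ along this vector is $-\mu_k(p_r)\,g_r^{-1}P_k(p_r)$. So the vector is tangent to $X$, and on it
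\begin{equation}\label{eq:II}
\eta+\alpha_A=\sum_r\Big(\tr(A_r\gamma(p_r))-\sum_k\kappa_{r,k}\,\mu_k(p_r)\Big).
\end{equation}

\section{The number of split pencils}\label{sec:count}

\begin{theorem}\label{thm:count}
The scheme $\mathcal S(\w)$ consists of $\tau_n$ reduced points, and all of them are regular pencils.
\end{theorem}

The proof rests on three lemmas. Where $V$ is a flag of subbundles, $\bb_V\subset\gl_n\otimes\OO$ denotes the bundle of endomorphisms preserving $V$.

\begin{lemma}\label{lem:res}
Let the $a_{r,i}$ be arbitrary, subject to $\sum_ra_{r,i}=0$. Let $(V,g)\in X$, where $V$ is a flag of subbundles. Let $\varphi$ be an adapted pencil with $(\varphi-\omega_k)V_k\subset V_{k-1}\otimes K$ for all $k$. Then $\eta+\alpha_A$ vanishes on $T_{(V,g)}X$.
\end{lemma}

\begin{proof}
A tangent vector consists of a section $\dot V$ of $(\gl_n\otimes\OO)/\bb_V$ and a triple $\dot g$, such that
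\[
\dot V(p_r)\equiv \dot g_rg_r^{-1}-g_rb_rg_r^{-1}\pmod{\bb_{V(p_r)}}
\]
for some lower triangular matrices $b_r$. On an affine open set containing the marked points and $\infty$, lift $\dot V$ to a matrix function $\gamma$ whose value at $p_r$ is the right-hand side. This writes the vector as the sum of one of Type I and one of Type II with $\nu=0$. The expression \eqref{eq:I} vanishes because $\varphi$ is adapted.

The expression \eqref{eq:II} is the sum of the residues at the marked points of the form
\[
\tr(\varphi\gamma)-\sum_k(\omega_k-\omega_{k+1})\mu_k.
\]
It suffices to show that this form has no other poles. Near a pole of $\gamma$, the regularity of $\dot V$ lets us write $\gamma=\gamma'+\gamma''$, with $\gamma'$ regular and $\gamma''$ a meromorphic section of $\bb_V$. Then $\mu_k$ has the same principal part as $\tr(\gamma''|V_k)$. The hypothesis on $\varphi$ gives $\tr(\varphi\gamma'')=\sum_k(\omega_k-\omega_{k+1})\tr(\gamma''|V_k)$, so the principal parts cancel.
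\end{proof}

\begin{lemma}\label{lem:nil}
Let $\psi$ be a pencil with residues $A_r$ such that each $g_r^{-1}A_rg_r$ is strictly lower triangular. If $\det(\lambda-\psi)=\lambda^n$, then $\psi=0$.
\end{lemma}

\begin{proof}
Triangularize $\psi$ over $\C(z)$. This gives a flag of subbundles with $\psi V_k\subset V_{k-1}\otimes K$. The pair $(V,g)$ lies in $X_d(\w')$ for some $d$ and $\w'$. A general $g$ is a regular value of all the countably many maps $X_d(\w')\to G^3$. Lemma~\ref{lem:res}, with all $a_{r,i}=0$, now shows that $\alpha_A$ vanishes on $T_gG^3$. Hence $A=0$.
\end{proof}

Only scalar matrices preserve three general flags. Indeed, preserving two opposite flags forces a matrix to be diagonal, and the line of the third flag has no zero coordinate. Put
\[
h=3N-(n^2-1)=N-n+1=\sum_{k=2}^n(k-2).
\]

\begin{lemma}\label{lem:reg}
The scheme $\mathcal S(\w)$ is smooth and consists of regular pencils.
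\end{lemma}

\begin{proof}
Let $\mathcal P$ be the scheme of all split pencils. The residue $A_r$ of a split pencil has the distinct eigenvalues $a_{r,i}$. Ordering its eigenlines as prescribed by $w_r$ gives a $G$-equivariant morphism $\mathcal P\to(G/B^-)^3$, whose fiber over $g$ is $\mathcal S(\w)$.

Let $\Sigma$ be the union of the graphs of the $\omega_i$ in the total space of $K$. Any two graphs cross once, and no three meet. So $\Sigma$ is a nodal curve whose dual graph is the complete graph on $n$ vertices, with first Betti number $h$.

We use the spectral correspondence \cite{BNR}. A split pencil makes $\OO^n$ into a torsion-free sheaf of rank one on $\Sigma$, and isomorphic sheaves give conjugate pencils. The sheaf is invertible exactly when every $\varphi(z)$ has a cyclic vector, that is, when $\varphi$ is regular. A torsion-free rank one sheaf that fails to be invertible at exactly $j$ nodes is the direct image of a line bundle on the normalization of $\Sigma$ at those nodes \cite{OS}.

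Suppose $j\ge1$. If this partial normalization is disconnected, then $\varphi$ commutes with a nonscalar idempotent. The idempotent preserves the three flags, which is impossible for general $g$. If it is connected, its line bundles of each multidegree form a torus of dimension $h-j$. The triples of flags arising in this way lie in countably many sets of dimension at most $h-1+(n^2-1)<3N$. Thus a general fiber contains only regular pencils.

Finally, $\mathcal P$ is smooth at regular pencils. Across a square-zero extension of Artinian rings, a line bundle on $\Sigma$ lifts because $H^2(\OO_\Sigma)=0$. A trivialization of its direct image lifts because $H^1(\OO_{\PP^1})=0$. Generic smoothness completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $\mathfrak n_r$ be the conjugate by $g_r$ of the space of strictly lower triangular matrices. Under the trace form, the orthogonal complement of $\mathfrak n_1+\mathfrak n_2+\mathfrak n_3$ consists of the matrices preserving all three flags. So this sum is $\mathfrak{sl}_n$. Since $\sum a_{r,i}=0$, the adapted pencils form an affine space of dimension $h$. Its directions are the pencils $\psi$ with residues in the $\mathfrak n_r$.

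For an adapted pencil, the coefficient of $\lambda^{n-k}$ in
\begin{equation}\label{eq:diff}
\det(\lambda-\varphi)-\prod_i(\lambda-\omega_i)
\end{equation}
is a section of $K^k\cong\OO(k)$ vanishing at the marked points. It is zero for $k=1$, and for $k\ge2$ it lies in a space of dimension $k-2$. Hence $\mathcal S(\w)$ is cut out by $h$ equations, with $k-2$ of degree at most $k$ for each $k$.

Homogenize the equations in these degrees. At infinity they say that $\det(\lambda-\psi)=\lambda^n$, so by Lemma~\ref{lem:nil} they have no solution there. The solution scheme is therefore finite, and B\'ezout's theorem gives it length $\tau_n$. Now apply Lemma~\ref{lem:reg}.
\end{proof}

Each of these pencils determines a rational curve.

\begin{lemma}\label{lem:flag}
For $\varphi\in\mathcal S(\w)$, the sheaves $V_k(\varphi)=\ker\prod_{i\le k}(\varphi-\omega_i)$ form a point $V(\varphi)$ of $M_d(\w)$, where $d=d(\varphi)$ is given by
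\[
m_k(\varphi)=k-1+d_k-d_{k-1}.
\]
\end{lemma}

\begin{proof}
By regularity, $\prod_{i\le k}(\varphi-\omega_i)$ has a kernel of dimension $k$ at every point, so we obtain a flag of subbundles. The matrix $g_r^{-1}A_rg_r$ is conjugate to its diagonal part under $B^-$, which gives \eqref{eq:cells}. The operator $\prod_{i<k}(\varphi-\omega_i)$ induces a map of line bundles
\[
V_k(\varphi)/V_{k-1}(\varphi)\longrightarrow\ker(\varphi-\omega_k)\otimes K^{k-1}.
\]
It is injective on every fiber, hence an isomorphism. Comparing degrees gives the formula.
\end{proof}

\section{Nonnegativity of the signed Euler characteristics}\label{sec:euler}

\begin{theorem}\label{thm:euler}
The number of pencils $\varphi\in\mathcal S(\w)$ with $d(\varphi)=d$ equals $(-1)^\delta\chi(Q_d(\w))$.
\end{theorem}

We use two standard facts. First, let $Y$ be smooth and projective of dimension $\delta$, and let $D\subset Y$ be a simple normal crossing divisor. Then the top Chern number of $\Omega^1_Y(\log D)$ is $(-1)^\delta\chi(Y\setminus D)$; see \cite{Si}.

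Second, resolution of singularities and principalization of ideals can be chosen to commute with local analytic isomorphisms \cite{BM}. Applying this to flows shows that a local vector field preserving a variety and a closed subset lifts to the resulting log resolution. The lift is tangent to the boundary divisor.

\begin{proof}
Let $Y\to\overline X$ be such a log resolution of $(\overline X,\overline X\setminus X)$. It is an isomorphism over $X$, and $\eta$ is a logarithmic form on $Y$. For general $g$, the variety $Y$ and all its boundary strata are smooth over $G^3$ along the fiber $Y_g$. Thus $Y_g$ is a normal crossing compactification of $Q_d(\w)$. By the first fact, it suffices to show that the zeros of the logarithmic form $\eta|_{Y_g}$ are simple, and that they correspond to the pencils in the statement.

Let $y$ be a zero, lying over $(V,g)\in\overline X$. Then $\eta$ is, at $y$, the pullback of a covector on $G^3$. So there is a unique triple $A$ such that $\eta+\alpha_A$ vanishes at $y$ as a logarithmic form on $Y$. Choose the coordinate $z$ so that $V$ is a flag of subbundles at $\infty$.

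In Steps 1 and 2 we use holomorphic vector fields of Types I and II, defined near $(V,g)$ in $L_d\times G^3$. Such a field is tangent to $X$, and so preserves $\overline X$. On $\overline X$ it sends each $\Delta_{r,k}$ to a holomorphic multiple of itself, and so preserves $\overline X\setminus X$. It therefore lifts to a logarithmic vector field on $Y$. By continuity, the corresponding expression \eqref{eq:I} or \eqref{eq:II} vanishes at $(V,g)$.

\medskip\noindent\emph{Step 1: $A$ defines a pencil $\varphi\in\mathcal S(\w)$, and $V(\varphi)$ is the saturation of $V$.}
Taking $\partial$ to be a constant matrix in \eqref{eq:II} gives $\sum A_r=0$, since the $\mu_k$ are then constant. The vanishing of \eqref{eq:I} says that the resulting pencil $\varphi$ is adapted.

Let $z_0$ be an unmarked finite point at which $V$ is a flag of subbundles. Take $\gamma_0\in\bb_{V(z_0)}$, and extend it holomorphically to nearby flags, keeping this property. The operator $\partial=\gamma_0/(z-z_0)$ defines a field of Type II, with $\mu_k=\tr(\gamma_0|V_k(z_0))/(z-z_0)$. The vanishing of \eqref{eq:II} reads
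\[
\tr(\varphi(z_0)\gamma_0)=\sum_k(\omega_k-\omega_{k+1})(z_0)\,\tr(\gamma_0|V_k(z_0)).
\]
As $\gamma_0\in\bb_{V(z_0)}$ is arbitrary, $\varphi(z_0)$ preserves $V(z_0)$ and acts on its $k$-th quotient by $\omega_k(z_0)$. This holds for all but finitely many $z_0$, which proves the claim.

\medskip\noindent\emph{Step 2: $V$ is a flag of subbundles at the marked points.}
Write $P_k=f_k\widetilde P_k$, where $\widetilde P_k$ belongs to $V(\varphi)$. The polynomial $f_k$ has degree $d_k-d_k(\varphi)$. Let $\theta_k(x)$ be its order of vanishing at $x$, so that $\theta_n=0$. With $z_0$ as in Step 1, put
\[
F(z)=\prod_r(z-p_r),\qquad F_r(z)=\frac{F(z)}{z-p_r},\qquad \nu(z)=\frac{F(z)}{z-z_0}.
\]
The derivative of the curve $V$ at $z_0$ is an element $V'(z_0)$ of $\gl_n/\bb_{V(z_0)}$. Choose a lift $\gamma_0$ of $-F(z_0)V'(z_0)$, depending holomorphically on $V$. For
\[
\partial=\nu\frac d{dz}+\frac{\gamma_0}{z-z_0},
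\]
the maps $s\mapsto\partial s\bmod V_k$ have no pole at $z_0$. So $\partial$ defines a field of Type II.

The same operator defines a tangent vector at $(V(\varphi),g)$, with functions $\widetilde\mu_k$. There \eqref{eq:II} vanishes by Lemma~\ref{lem:res}. Subtracting the two instances of \eqref{eq:II} gives
\begin{equation}\label{eq:sub}
\sum_{r,k}\kappa_{r,k}\,(\mu_k-\widetilde\mu_k)(p_r)=0.
\end{equation}
The function $\mu_k-\widetilde\mu_k$ has poles only at $z_0$ and $\infty$. At both points it has the same principal part as $\nu f_k'/f_k$. Up to a constant, it therefore equals
\[
\sum_x\theta_k(x)\,\frac{\nu(z)-\nu(x)}{z-x}.
\]
At $z=p_r$ the fraction takes the value $F_r(x)/(x-z_0)$, also when $x=p_r$. Thus \eqref{eq:sub} becomes
\[
\sum_x\frac1{x-z_0}\sum_{r,k}\kappa_{r,k}\,\theta_k(x)F_r(x)=0.
\]
This holds for infinitely many $z_0$, so each inner sum is zero. Taking $x=p_r$ gives $\sum_{k<n}\kappa_{r,k}\theta_k(p_r)=0$. The numbers $\kappa_{r,1},\dots,\kappa_{r,n-1}$ are linearly independent over $\mathbb Q$, so all $\theta_k(p_r)$ vanish.

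Hence $V$ agrees with $V(\varphi)$ near the marked points, and $y=(V,g)$ lies in $X$. In particular, $\eta+\alpha_A$ vanishes on all of $T_yX$.

\medskip\noindent\emph{Step 3: $V=V(\varphi)$.}
Suppose some $V_k$ is not a subbundle at a point $z_0$, and take the largest such $k$. Then $k<n$, and the image $W$ of $V_k$ in the fiber $\C^n$ at $z_0$ has dimension less than $k$. Choose $v\in V_{k+1}(z_0)$ and a linear form $l$ vanishing on $W$. Put $\gamma=(v\otimes l)/(z-z_0)$.

For $j\le k$ we have $\gamma V_j\subset\OO^n$. For $j>k$, the sheaf $V_j$ is a subbundle at $z_0$ with $v\in V_j(z_0)$, so $\gamma$ induces a regular map $V_j\to\OO^n/V_j$. These maps are compatible, because $\OO^n/V_j$ has no torsion at $z_0$ for $j>k$. They give a tangent vector of Type II at $y$.

For $j\le k$ the deformed sheaf is $(1+\epsilon\gamma)V_j$, so we may take $\mu_j=0$. For $j>k$ we have $\mu_j=l(v)/(z-z_0)$. The vanishing of \eqref{eq:II} now says that
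\[
l(\varphi(z_0)v)=\omega_{k+1}(z_0)\,l(v).
\]
Hence $(\varphi-\omega_{k+1})(z_0)$ maps the $(k+1)$-dimensional space $V_{k+1}(z_0)$ into $W$. Its kernel then has dimension at least two, contradicting Theorem~\ref{thm:count}.

\medskip\noindent\emph{Step 4: the count.}
Conversely, by Lemmas~\ref{lem:res} and~\ref{lem:flag}, each $\varphi\in\mathcal S(\w)$ with $d(\varphi)=d$ gives a zero $V(\varphi)$. Different pencils give different zeros, by the uniqueness of $A$.

It remains to see that the zeros are simple. Consider a $\C[\epsilon]/(\epsilon^2)$-point of the zero scheme supported at $y$. The triple $A$ is defined over this ring, and the identities of Step 1 hold over it. They produce a point of $\mathcal S(\w)$ over this ring, which is constant because $\mathcal S(\w)$ is finite and reduced. They also show that $V(z_0)$ is the flag of eigenspaces of $\varphi(z_0)$ whenever the $\omega_i(z_0)$ are distinct. So $\dot V$ vanishes at all but finitely many points, and is zero.
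\end{proof}

\begin{proof}[Proof of \eqref{eq:main} and of Theorem~\ref{thm:main}(a),(b)]
Saturation is a constructible map from $Q_d(\w)$ to the disjoint union of the $M_{d'}(\w)$. Its fiber over $\widetilde V$ consists of the flags of subsheaves $V_k\subset\widetilde V_k$ whose quotients have lengths $d_k-d'_k$ and are supported on $U=\PP^1\setminus\{p_1,p_2,p_3\}$.

Over the affine curve $U$ we can split $\widetilde V_k=\mathcal L_1\oplus\dots\oplus\mathcal L_k$, and then $(\C^*)^n$ acts on the fiber. The fixed points are the flags $V_k=\bigoplus_{i\le k}\mathcal L_i(-D_{k,i})$, where
\[
D_{i,i}\ge D_{i+1,i}\ge\dots\ge D_{n,i}=0
\]
are divisors on $U$. For $i<j$, the difference $D_{j-1,i}-D_{j,i}$ is an arbitrary effective divisor, and it contributes to the lengths for $i\le k<j$.

Since $\chi(U)=-1$, we have $\sum_m\chi(\operatorname{Sym}^mU)\,t^m=1-t$. A variety with a torus action has the same Euler characteristic as its fixed locus. Therefore
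\[
\sum_d\chi(Q_d(\w))\,q^d=\prod_{i<j}(1-t_i/t_j)\,\sum_d\chi(M_d(\w))\,q^d.
\]
The sign $(-1)^\delta$ does not depend on $d$. Multiply both sides by it and by $\prod t_i^{i-1}$. Theorem~\ref{thm:euler} and Lemma~\ref{lem:flag} turn the left side into \eqref{eq:Z}, which is homogeneous of degree $N$. This proves \eqref{eq:main}, and shows that \eqref{eq:Z} does not depend on the $a_{r,i}$.

If $\delta=0$, every point of $Q_d(\w)$ is a zero of $\eta|_{Y_g}$, so $Q_d(\w)=M_d(\w)$ by Step 3. Theorem~\ref{thm:euler} then gives (a). Part (b) is Theorem~\ref{thm:count}.
\end{proof}

\section{Symmetries and specializations of $Z_\w$}\label{sec:sym}

The definition of $\mathcal S(\w)$ does not involve an ordering of the eigenvalues $\omega_i$. This is the source of the symmetry.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
For the triple $(w_1\pi,w_2\pi,w_3\pi)$, use the parameters $a'_{r,i}=a_{r,\pi(i)}$. The adapted split pencils are the same as before, and their statistics become $m'_i=m_{\pi(i)}$.
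\end{proof}

For the congruence we deform two of the lines of $\Sigma$ through conics.

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
Replace the six prescribed diagonal entries in positions $w_r(i),w_r(j)$, for $r=1,2,3$, by arbitrary numbers with sum zero. These choices form a space $T\cong\C^5$. Each choice determines a unique quadratic $C(\lambda)=\lambda^2-c_1\lambda+c_2$, with $c_k\in H^0(K^k)$, whose roots at $p_r$ are the two chosen entries. Consider the pencils with the new diagonal entries for which
\[
\det(\lambda-\varphi)=C(\lambda)\prod_{k\ne i,j}(\lambda-\omega_k).
\]
As in the proof of Theorem~\ref{thm:count}, this is a system of $h$ equations in $h$ unknowns with no solution at infinity. Its solutions therefore form a scheme that is finite and flat over $T$. Both $\mathcal S(\w)$ and $\mathcal S(\w')$ occur as fibers.

The points of $T$ over which all solutions are regular form a Zariski open, hence connected, subset. It contains the two points just mentioned. Over this subset, $\varphi-\omega_k$ has corank one everywhere on $\PP^1$ for $k\ne i,j$, so $m_k$ is locally constant. By flatness, $(m_k)_{k\ne i,j}$ has the same distribution on $\mathcal S(\w)$ and on $\mathcal S(\w')$. Both polynomials are homogeneous of degree $N$, so they agree when $t_i=t_j$.
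\end{proof}

Finally, we find the distribution of a single $m_i$ by adding an eigenvector to the unknowns.

\begin{proof}[Proof of Theorem~\ref{thm:main}(e)]
Put $E_r=g_r\langle e_j:j\ge w_r(i)\rangle$ and $E'_r=g_r\langle e_j:j>w_r(i)\rangle$. For $m\ge0$, let $H\subset H^0(\OO(m))^n$ consist of the sections with value in $E_r$ at each $p_r$. Let $H'\subset H^0(K(m))^n$ be defined in the same way using the $E'_r$. For an adapted pencil, $\varphi-\omega_i$ maps $H$ to $H'$.

Set $e=n(m+1)-1-c$. Suppose that $e\ge0$, and that $m\ge2$ or $m=0$. Then
\[
\dim H=e+1,\qquad\dim H'=e+n-2.
\]
For $m\ge2$, this holds because the values at the three points are independent. For $m=0$, it holds because the general subspaces $E_r$ meet transversally and the $E'_r$ span $\C^n$.

Let $\PP^h$ be the projective closure of the space of adapted pencils. On pairs $(s,\varphi)\in\PP(H)\times\PP^h$, impose the homogenized forms of two sets of equations: $(\varphi-\omega_i)s=0$, and the vanishing of all coefficients of \eqref{eq:diff} except the constant one. There are $e+h$ equations in all, and their B\'ezout number is $\tau_{n-1}\binom{e+n-2}{n-2}$.

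The first set forces $\det(\varphi-\omega_i)=0$, scheme-theoretically, so the constant coefficient of \eqref{eq:diff} vanishes as well. By Lemma~\ref{lem:nil} there are no solutions at infinity. By Theorem~\ref{thm:count}, the solution scheme is a disjoint union of reduced linear spaces $\PP^j\times\{\varphi\}$. There is one for each $\varphi\in\mathcal S(\w)$ with $j=m-m_i(\varphi)\ge0$.

By the excess intersection formula \cite[\S9.1]{Fu}, such a component contributes the coefficient of $x^j$ in $(1+x)^{e+n-2}/(1+x)^{e-j}$. This coefficient is $\binom{j+n-2}{n-2}$. Writing $Z(t)=\sum_\varphi t^{m_i(\varphi)}$, we obtain
\begin{equation}\label{eq:coef}
[t^m]\,\frac{Z(t)}{(1-t)^{n-1}}=\tau_{n-1}\,\#\Big\{b\in\mathbb Z_{\ge0}^{n-1}:\sum b_j=n(m+1)-1-c\Big\}.
\end{equation}
This also holds when $m=0$ and $e<0$, since then $H=0$ and both sides vanish.

Let $R(t)$ be the polynomial displayed in (e). Dividing each $b_j$ by $n$ with remainder shows that the right side of \eqref{eq:coef} is $[t^m]\,R(t)/(1-t)^{n-1}$. Since \eqref{eq:coef} holds for all large $m$ and for $m=0$, the difference $Z-R$ is divisible by $t(1-t)^{n-1}$.

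Now $\deg R\le n-1$, because $c\le3n-3$. Also $\deg Z\le n-1$, because a nonzero column of the adjugate of $\varphi-\omega_i$ is an eigenvector of degree $n-1$. Hence $Z=R$.
\end{proof}

\section{Final remarks}

Property (d) is the Goresky-Kottwitz-MacPherson condition. It says that, for fixed $v$ and $w$, the polynomials $Z_{(u,v,w)}$ with $u\in S_n$ are the fixed point restrictions of one class in the equivariant cohomology of a flag manifold. The quantum parameters of the original problem are ratios of the equivariant parameters of this class.

What is still missing is a combinatorial model for the joint distribution of $m_1,\dots,m_n$. Theorem~\ref{thm:main} gives the size of such a model, namely $\tau_n$, and the distribution of each coordinate. It also shows that one may assume $w_3=w_0$. A statistic on sequences of trees with generating function $Z_{(u,v,w_0)}$ would give a rule for all generalized Littlewood-Richardson coefficients and all 3-point Gromov-Witten invariants of $\Fl_n$. We have not found one.

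\begin{thebibliography}{MPP}

\bibitem[BNR]{BNR} A. Beauville, M. S. Narasimhan, S. Ramanan, Spectral curves and the generalised theta divisor, \emph{J. Reine Angew. Math.} 398 (1989), 169--179.

\bibitem[BM]{BM} E. Bierstone, P. Milman, Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant, \emph{Invent. Math.} 128 (1997), 207--302.

\bibitem[BG]{BG} A. Braverman, D. Gaitsgory, Geometric Eisenstein series, \emph{Invent. Math.} 150 (2002), 287--384.

\bibitem[FGP]{FGP} S. Fomin, S. Gelfand, A. Postnikov, Quantum Schubert polynomials, \emph{J. Amer. Math. Soc.} 10 (1997), 565--596.

\bibitem[FK]{FK} S. Fomin, A. N. Kirillov, Quadratic algebras, Dunkl elements, and Schubert calculus, in \emph{Advances in Geometry}, Progr. Math. 172, Birkh\"auser, 1999, 147--182.

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

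\bibitem[HY]{HY} R. Hodges, H. Yin, A Schubert sandwich: \#P-hardness and conditional completeness, arXiv:2612.11453.

\bibitem[Kl]{Kl} S. Kleiman, The transversality of a general translate, \emph{Compositio Math.} 28 (1974), 287--297.

\bibitem[KZJ]{KZJ} A. Knutson, P. Zinn-Justin, Schubert puzzles and integrability I, II, III, arXiv:1706.10019, arXiv:2102.00563, arXiv:2306.13855.

\bibitem[Ku]{Ku} A. Kuznetsov, Laumon's resolution of Drinfeld's compactification is small, \emph{Math. Res. Lett.} 4 (1997), 349--364.

\bibitem[La1]{La1} G. Laumon, Un analogue global du c\^one nilpotent, \emph{Duke Math. J.} 57 (1988), 647--671.

\bibitem[La2]{La2} G. Laumon, Faisceaux automorphes li\'es aux s\'eries d'Eisenstein, in \emph{Automorphic Forms, Shimura Varieties, and $L$-functions}, Vol. I, Academic Press, 1990, 227--281.

\bibitem[MPP]{MPP} K. M\'esz\'aros, G. Panova, A. Postnikov, Schur times Schubert via the Fomin-Kirillov algebra, arXiv:1210.1295.

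\bibitem[OS]{OS} T. Oda, C. S. Seshadri, Compactifications of the generalized Jacobian variety, \emph{Trans. Amer. Math. Soc.} 253 (1979), 1--90.

\bibitem[P]{P} A. Postnikov, On a quantum version of Pieri's formula, in \emph{Advances in Geometry}, Progr. Math. 172, Birkh\"auser, 1999, 371--383.

\bibitem[SSW]{SSW} J. Sch\"urmann, C. Simpson, B. Wang, A new generic vanishing theorem on homogeneous varieties and the positivity conjecture for triple intersections of Schubert cells, \emph{Compositio Math.} 161 (2025).

\bibitem[Si]{Si} R. Silvotti, On a conjecture of Varchenko, \emph{Invent. Math.} 126 (1996), 235--248.

\bibitem[Yu]{Yu} T. Yu, Two-row Schur times Schubert via parallel classes of positroid varieties, arXiv:2611.07351.

\end{thebibliography}

\end{document}
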